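\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\SP}{\Sigma\Pi_{\A}}
\newcommand{\out}{{\oplus}}
\newcommand{\inp}{{\&}}
\newcommand{\at}{{\bullet}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uN}{\underline{N}}
\newcommand{\PS}{\textsf{PSPACE}}
\newcommand{\ES}{\textsf{EXPSPACE}}

\title{$\Sigma\Pi$-Polycategories with Units:\\ Process Semantics and the Word Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a process semantics which is full and faithfully complete for the free
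polycategory with finite sums and products, the empty ones included. It
corrects a semantics of Pastro, which fails at the units. We then use it to
determine the complexity of the word problem. For two channels a polynomial
algorithm is known. We show that the problem is \PS-complete for three
channels, given one generator with three channels, and for four channels with
no generators at all. With no bound on the number of channels it is
\ES-complete.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Following Joyal's work on free bicompletions~\cite{Joy}, Cockett and
Seely~\cite{CSe} described the free category with finite sums and products by
a logic of sequents $X\vdash Y$. A formula can be read as a protocol, and a
proof as a process attached to two channels. Pastro~\cite{Pas} allowed any
number of channels and obtained the free polycategory $\SP$ with finite sums
and products over a polycategory $\A$. The main theorem of~\cite{Pas} states
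that $\SP$ is equivalent to a polycategory of ``extensional processes'', so
that these represent proofs canonically.

The units $0$ and $1$ have since proved more difficult than they looked.
Without units, Hughes and van Glabbeek~\cite{HG} have canonical proof nets even
in the presence of the multiplicatives, and Bagnol~\cite{Bag} decides equality
of cut-free proofs in logarithmic space. With units, Cockett and
Santocanale~\cite{CSa} observed that the decision procedure of~\cite{CSe}
fails, and gave a polynomial one for cut-free proofs of $X\vdash Y$.
Heijltjes~\cite{Hei} then found canonical nets for the same sequents. To our
knowledge these are the strongest results on the additive units, and both
concern two channels. For many channels, Cockett and Pastro~\cite{CP} expected
the cost of deciding equality to come from the multiplicatives, whose word
problem Heijltjes and Houston~\cite{HH} later proved \PS-complete.

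This paper treats the additive units on any number of channels. We first
observe that the main theorem of~\cite{Pas} fails for the sequent
$0\times0\vdash1+1$ (Example~\ref{ex-counter}). We replace extensional
processes by \emph{complete processes}. These are sets of outcomes subject to
two conditions, and they compose as relations. The units contribute a single
identification, called \emph{revision}: once a process has closed one channel,
it may change whatever it does afterwards.

\begin{main}\label{thm-A}
For every polycategory $\A$, complete processes modulo revision form a
polycategory isomorphic to $\SP$.
\end{main}

One would like to choose an easily computed representative of each class, as
can be done for two channels. Our second theorem measures the obstruction. The
\textbf{word problem} asks whether two terms of the same type are equal in
$\SP$.

\begin{main}\label{thm-B}
Let $\A$ be a polycategory in which equality of composites is decidable in
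polynomial space.
\begin{enumerate}[\upshape(i)]
\item If $\A$ has a morphism with three channels, then for each fixed $n\ge3$
the word problem for sequents with at most $n$ channels is \PS-complete.
\item For every $\A$, including the empty one, the same holds for each fixed
$n\ge4$.
\item For every $\A$, the unrestricted word problem is \ES-complete.
\end{enumerate}
The lower bounds in {\upshape(i)} and {\upshape(ii)} hold for cut-free terms.
\end{main}

Thus, unless $\textsf{P}=\PS$, neither the algorithm of~\cite{CSa} nor the
polynomial-time canonical forms of~\cite{Hei} can be extended to three channels
over a general base. By (iii) and the space hierarchy theorem, arbitrary terms
have no complete invariant which can be computed and compared in polynomial
space.

\paragraph{Outline of this paper}
Section~\ref{sec-pre} fixes notation. Section~\ref{sec-sem} develops the
semantics, and proves Theorem~\ref{thm-A} and the upper bounds.
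Section~\ref{sec-col} relates certain morphisms to colourings of a box, and
deduces the lower bounds in (ii) and (iii). Section~\ref{sec-three} proves the
lower bound in (i), which needs a different mechanism.

\paragraph{Contributions of this paper}
The counterexample, the treatment of the units by revision, and
Theorem~\ref{thm-B} appear to be new. The two conditions on a complete process
are adapted from earlier work: the first from the resolution condition
of~\cite{HG}, and the second from Ehrhard's hypercoherences~\cite{Ehr}, whose
connection with softness is used in~\cite{BHS}. Points and disconnects come
from~\cite{CSa}. The idea of reducing a reconfiguration problem to equality of
proofs is that of~\cite{HH}, although our reductions are unrelated to theirs.

\section{Preliminaries}\label{sec-pre}

This section recalls the term calculus of~\cite{Pas}, in a notation which
treats domain and codomain channels alike, and states the one hardness result
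that we borrow.

\subsection{Protocols and terms}

The protocol on a channel is a finite tree, ordered so that the root is least.
A non-empty product in the domain, or a non-empty sum in the codomain, is an
\textbf{output node}, written $\out(\dots)$. A non-empty sum in the domain, or
a non-empty product in the codomain, is an \textbf{input node}, written
$\inp(\dots)$. A leaf is an atom, or is \textbf{closed} ($0$ in the domain, $1$
in the codomain; written $\top$), or is \textbf{stuck} ($1$ in the domain, $0$
in the codomain). The two ends of a cut see the same tree, with input and
output nodes exchanged and with closed and stuck leaves exchanged.

A \textbf{position} is a choice of one node on each channel. Positions are
ordered componentwise, and each is itself a sequent. A position is
\textbf{closed} if one of its nodes is a closed leaf. Cut-free terms are built
from the morphisms of $\A$ by three constructors on a channel $\alpha$:
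\[
\text{output } \alpha[c](f),\qquad
\text{input } \alpha\{c\mapsto f_c\}_c,\qquad
\text{stop } \alpha\{\}.
\]
Here $c$ denotes a child of the current node, and a stop requires a closed
leaf.

Equality of terms with cut is generated by the following rules
\cite[\S\S3.3--3.4]{Pas}. Identities are units for cut, and a cut of atomic
maps is their composite. A constructor on a channel other than the cut channel
moves out of the cut. An output meeting an input on the cut channel selects a
branch. Finally there are the \textbf{permuting conversions}: constructors on
distinct channels commute, a stop counting as an input with no branches.

From~\cite[\S\S3.6, 4.1, 4.2]{Pas} we use only that every term equals a
cut-free one, and that terms modulo these rules form the free polycategory
$\SP$ with finite sums and products. In particular a closed position has
exactly one morphism.

A \textbf{point} on $\alpha$ is a term built solely from constructors on
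$\alpha$. It is well typed whatever the other channels are.

\begin{lemma}\label{lem-point}
\begin{enumerate}[\upshape(i)]
\item If $p$ is a point on $\alpha$ and $\beta\ne\alpha$, then $\beta[c](p)=p$
and $\beta\{c\mapsto p\}_c=p$.
\item If a position has points on two distinct channels, then all its points
are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), commute the constructor on $\beta$ through $p$ until the stops absorb
it. For (ii), let $p$ and $q$ be points on distinct channels. By (i), $p$
equals the term obtained from $q$ by replacing each stop with $p$. These
replacements occur at closed positions, so $p=q$. Two points on the same
channel both equal a point on another.
\end{proof}

The morphism in (ii) is the \textbf{disconnect}, written $*$.

\subsection{Solution graphs}

The \textbf{solution graph} of a system of Boolean constraints has the
solutions as vertices. Two are adjacent if they differ in one variable.

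\begin{theorem}[{\cite[Lemma 3.6]{GKMP}}]\label{thm-gkmp}
It is \PS-complete to decide whether two given solutions of a 3-CNF formula are
connected in its solution graph.
\end{theorem}

We assume that no variable occurs twice in a clause. Let $\Psi$ be a system
whose variables include those of $\Phi$. It is an \textbf{extension} of $\Phi$
if restriction maps the solutions of $\Psi$ onto those of $\Phi$, the fibres
are connected, and every edge is the image of an edge. Two solutions of $\Psi$
are then connected if and only if their restrictions are. An extension remains
one when the same further variables and constraints, not involving its new
variables, are added to both systems.

\begin{example}[Abbreviation]\label{ex-abbr}
In some clauses $C\vee D$ of a CNF formula, replace a fixed subclause $D$ by a
new variable $y$, and add the clause $\neg y\vee D$. This is an extension. A
solution lifts by giving $y$ the value of $D$, and each fibre is a vertex or an
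edge. An edge along which $D$ is constant lifts in the same way. If $D$ changes
along an edge, then each $C$ is constant along it, hence true, and the edge
lifts with $y=0$.
\end{example}

\section{Process Semantics}\label{sec-sem}

The goal of this section is Theorem~\ref{thm-A}. We begin by showing that a new
semantics is needed.

\begin{example}[Extensional processes and the units]\label{ex-counter}
A cut-free term of type $0\times0\vdash1+1$ begins with an output to a closed
position, so it equals a point. By Lemma~\ref{lem-point} this sequent has
exactly one morphism.

In the terminology of~\cite[\S5.1]{Pas}, both protocols have the flow role and
the empty behaviour is a saturated preantecedent. By rule EP-3, an extensional
process contains an entailment $\vdash\overline{\alpha}[a]$ with empty
antecedent. By EP-2 it does not also contain $\vdash\overline{\alpha}[b]$,
where $b$ is the other event on that channel. Exchanging the two events on each
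channel therefore permutes the extensional processes and fixes none of them.
So there cannot be exactly one, and the equivalence asserted
in~\cite[\S5.3.3]{Pas} fails.
\end{example}

\subsection{Complete processes}

An \textbf{outcome} at a position $x$ is a position $o\ge x$ consisting of
leaves, which either is closed, or consists of atoms and is labelled by a
morphism of $\A$ of that type. In the second case it is \textbf{atomic}. An
\textbf{environment} chooses a child of every input node. It \textbf{admits}
$y\ge x$ if the paths from $x$ to $y$ respect its choices.

\begin{definition}
A \textbf{complete process} (or simply \textbf{process}) at $x$ is a set $S$ of
outcomes at $x$ satisfying the following conditions.
\begin{description}
\item[CP-1] Every environment admits an outcome in $S$.
\item[CP-2] If $U\subseteq S$ has at least two elements, then on some channel
the meet of the leaves of $U$ is an input node.
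\end{description}
\end{definition}

By CP-2, two distinct outcomes of $S$ part at an input node. Hence each
environment $e$ admits exactly one, which we call $S(e)$.

Let $c$ be a child of the node of $x$ on $\alpha$, and let $x[c]$ be the
position reached by moving to $c$. If that node is an output node, a process
$S$ at $x[c]$ is also a process at $x$, denoted $\alpha[c](S)$. If it is an
input node, a family of processes $S_c$ at the positions $x[c]$ gives a process
$\alpha\{c\mapsto S_c\}_c=\bigcup_cS_c$. Indeed, a subset meeting two of the
$S_c$ has the input node as its meet on $\alpha$.

\begin{lemma}\label{lem-dec}
Let $S$ be a process at $x$. If $x$ consists of leaves, $S$ is a singleton. If
$x$ has an input node on $\alpha$, then $S$ is uniquely of the form
$\alpha\{c\mapsto S_c\}_c$. In all other cases $S$ is of the form
$\alpha[c](S')$ for some $\alpha$ and $c$.
\end{lemma}

\begin{proof}
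The first two claims follow at once from the definition. For the third, any
output node of $x$ will do if $S$ is a singleton. Otherwise apply CP-2 to
$U=S$. On some channel the meet is an input node, and so lies strictly above
the node of $x$. All outcomes then pass through the same child of that node.
\end{proof}

If $S$ and $T$ are processes which can be cut on $\gamma$, put
\[
S;_\gamma T=\{(o\setminus\gamma,\ o'\setminus\gamma)\mid o\in S,\ o'\in T,\
o_\gamma=o'_\gamma\},
\]
composing the labels when $o$ and $o'$ are both atomic. In every other case the
result is closed: if one of $o,o'$ is closed on $\gamma$, then the other is
stuck there and must be closed elsewhere. The following equations, and their
mirror images, are immediate:
\begin{gather}
\alpha[c](S);_\gamma T=\alpha[c](S;_\gamma T),\qquad
\alpha\{c\mapsto S_c\};_\gamma T=\alpha\{c\mapsto S_c;_\gamma T\}
\qquad(\alpha\ne\gamma),\label{eq-comm}\\
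\gamma[c](S);_\gamma\gamma\{d\mapsto T_d\}=S;_\gamma T_c.\label{eq-key}
\end{gather}
By Lemma~\ref{lem-dec}, one of them applies unless both positions consist of
leaves. Induction on the size of the positions shows that $S;_\gamma T$ is a
process.

\subsection{The additive units}

\begin{definition}
Processes $S$ and $S'$ at $x$ differ by a \textbf{revision} at a closed
position $y$ if they have the same outcomes $o\not\ge y$, and there is a chain
$x=y^0<\dots<y^r=y$ with the following properties. Each step moves one channel
to a child. Whenever the step from $y^i$ leaves an output node, every
$o\in S\cup S'$ with $o\ge y^i$ satisfies $o\ge y^{i+1}$. We write $\approx$
for the equivalence relation generated by revisions.
\end{definition}

Taking $r=0$ shows that all processes at a closed position are equivalent. If
$r>0$, then $S$ and $S'$ are formed by the same constructor, on the channel of
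the first step, from processes which are equal or differ by a revision.
Conversely, a constructor may be prefixed to a chain, so constructors preserve
$\approx$.

\begin{lemma}\label{lem-rev}
Let $S$ and $S'$ differ by a revision at $y$.
\begin{enumerate}[\upshape(i)]
\item They have the same atomic outcomes.
\item If $e$ admits $y$, then $S(e),S'(e)\ge y$. Otherwise $S(e)=S'(e)$.
\item If $y_\alpha$ is a leaf, and $e,e'$ admit $y$ and differ only on
$\alpha$, then $S(e)=S(e')$ and $S'(e)=S'(e')$.
\end{enumerate}
\end{lemma}

\begin{proof}
No atomic outcome lies above $y$, which gives (i). If $e$ admits $y$, then
$S(e),S'(e)\ge y^i$ by induction on $i$. If it does not, then $S(e)\not\ge y$,
so $S(e)\in S'$. This gives (ii). In (iii), the outcomes $S(e)$ and $S'(e)$
have the leaf $y_\alpha$ on $\alpha$, so $e'$ admits them.
\end{proof}

\begin{lemma}\label{lem-cong}
Composition preserves $\approx$.
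\end{lemma}

\begin{proof}
Let $S,S'$ at $x$ differ by a revision with a chain of length $r$, and let $T$
be a process at $x'$. We show $S;_\gamma T\approx S';_\gamma T$ by induction on
the size of $x$ and $x'$. Composition on the other side is dual.

If $r=0$ and $x$ is closed on a channel other than $\gamma$, both composites
are at a closed position. If $r>0$ and the first step is not an input on
$\gamma$, apply \eqref{eq-comm} or \eqref{eq-key} and the inductive hypothesis.

In the remaining cases $x_\gamma$ is a closed leaf, or is the input node of the
first step. Thus $x'_\gamma$ is stuck, or is an output node. If $x'$ consists
of leaves, the outcome of $T$ is closed away from $\gamma$, and again both
composites are at a closed position. Otherwise decompose $T$ by
Lemma~\ref{lem-dec}. For a constructor on a channel other than $\gamma$ use
\eqref{eq-comm}, and for an output on $\gamma$ use \eqref{eq-key}. The
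inductive hypothesis applies in both cases.
\end{proof}

\subsection{Full and faithful completeness}

Assign to each term $f$ a process $|f|$. An atomic map gives a singleton.
Outputs, inputs and cuts are interpreted as above, and identities on compound
types are first expanded. A stop gives the process which reads every remaining
input and takes the first child at every output node.

\begin{proof}[Proof of Theorem~\ref{thm-A}]
A defining equation of $\SP$ which does not mention a stop holds exactly under
$|{-}|$. One which does mention a stop relates two terms at a closed position,
so it holds up to $\approx$. As $\approx$ is preserved by constructors and
composition, $|{-}|$ induces a map from morphisms to classes of processes, and
this map preserves composition and permutations of channels.

To invert it, define a morphism $t(S)$ by induction on the position. At a
position of leaves take the label, or a stop. Elsewhere decompose $S$ by
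Lemma~\ref{lem-dec} and apply the same constructor to the images of the parts.
The choice of decomposition does not matter. There is at most one on each
channel. If $S$ decomposes on $\alpha$ and on $\beta\ne\alpha$, then the parts
for $\alpha$ still decompose on $\beta$, and conversely. Both orders lead to
the same processes, so by induction the two results differ by a permuting
conversion.

Thus $t$ commutes with the constructors. It is constant at each closed
position, so by induction on the chain it is invariant under revision. Finally
$|t(S)|\approx S$ by construction, and $t(|f|)=f$ by induction on the cut-free
term $f$. The induced map is therefore a bijection on every hom-set. The
polycategory axioms transfer along it, and it is the required isomorphism.
\end{proof}

\begin{proposition}\label{prop-upper}
The upper bounds in Theorem~\ref{thm-B} hold.
\end{proposition}

\begin{proof}
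Let $f,g$ be terms with $n$ channels, of total size $s$ including their types.
Whether a tuple of leaves occurs in $|f|$ can be decided in space polynomial in
$s$: recurse on $f$, and at a cut try each leaf of the cut protocol. For an
atomic outcome the recursion also yields its label, as a composite of at most
$s$ maps. We can therefore compare the atomic outcomes of $|f|$ and $|g|$.

If they differ, then $f\ne g$ by Lemma~\ref{lem-rev}(i). Otherwise forget the
labels and guess a sequence of revisions from $|f|$ to $|g|$. A process is a
set of at most $s^n$ tuples, and CP-1, CP-2 and the definition of revision can
be checked in space $s^{O(n)}$. Savitch's theorem gives a deterministic
algorithm in space $s^{O(n)}$, and $n\le s$.
\end{proof}

\section{The Word Problem without Atoms}\label{sec-col}

In this section we prove the lower bounds in Theorem~\ref{thm-B}(ii) and (iii).
We first translate equality into a recolouring problem, and then encode
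solution graphs in that problem.

\subsection{Colourings as processes}

Write $[N]=\{0,\dots,N-1\}$, and let $\uN$ be the sum of $N$ copies of $1$.
Consider the sequent
\[
0\times\uN,\ \dots,\ 0\times\uN\ \vdash\ 1+1
\]
with $d$ domain channels. A colouring $\chi:[N]^d\to\{0,1\}$ determines a
cut-free term $t_\chi$. It projects to $\uN$ on each domain channel, reads a
cell $e\in[N]^d$, outputs $\chi(e)$, and stops. A \textbf{line} in direction
$i$ is the set of cells obtained by fixing all coordinates but the $i$th.

\begin{proposition}\label{prop-box}
We have $t_\chi=t_{\chi'}$ if and only if $\chi$ can be turned into $\chi'$ by
repeatedly reversing the colour of a monochromatic line.
\end{proposition}

\begin{proof}
Given a monochromatic line in direction $i$, permute $t_\chi$ so that channel
$i$ is the last domain channel to be used. The subterm for that line equals a
point on the codomain, by Lemma~\ref{lem-point}(i). Channel $i$ has a point
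too, namely the projection to $0$. So the subterm is $*$, whichever colour the
line has.

Conversely, environments are cells, and any process $S$ colours $e$ by the
codomain leaf of $S(e)$. For $|t_\chi|$ this colouring is $\chi$. Consider a
revision at $y$. If $y$ has a leaf on the codomain, the colouring is unchanged
by Lemma~\ref{lem-rev}(ii). Otherwise $y$ has the leaf $0$ on some domain
channel $i$. The cells admitting $y$ then form a union of lines in direction
$i$. By Lemma~\ref{lem-rev}, each of these is monochromatic before and after,
and no other cell changes.
\end{proof}

A \textbf{line system} is a set $\mathcal L$ of lines, all of whose fixed
coordinates are at least $2$, with an integer \textbf{threshold} $\theta(e)$ at
each cell which they cover. We require $\theta(e)=0$ if $e$ is covered only
once. Regard the lines as Boolean variables. An assignment $u$ is a solution if
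\[
\chi_u(e)=\sum_{\ell\ni e}u_\ell-\theta(e)\in\{0,1\}
\]
at each covered cell. Extend $\chi_u$ to a colouring by giving each uncovered
cell the parity of the sum of its coordinates.

Where two lines $\ell,\ell'$ cross, threshold $0$ expresses
$\neg\ell\vee\neg\ell'$ and threshold $1$ expresses $\ell\vee\ell'$. Where
three cross, threshold $1$ says that they are not all equal.

\begin{lemma}\label{lem-lines}
Two solutions $u,u'$ of a line system are connected if and only if
$t_{\chi_u}=t_{\chi_{u'}}$.
\end{lemma}

\begin{proof}
Let $\ell$ be any line. Its two cells with free coordinate $0$ and $1$ lie on
no member of $\mathcal L$, except possibly $\ell$. If $\ell\notin\mathcal L$
they have different colours, so $\ell$ is not monochromatic under $\chi_u$. If
$\ell\in\mathcal L$ they have colour $u_\ell$. Then $\ell$ is monochromatic
exactly when all its cells have colour $u_\ell$, which is exactly when flipping
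$u_\ell$ gives a solution. That flip reverses the colour of $\ell$. Since
$\chi_u$ determines $u$, Proposition~\ref{prop-box} gives the result.
\end{proof}

\subsection{Four channels}

\begin{lemma}\label{lem-wire}
A 3-CNF formula in $x_1,\dots,x_k$ has an extension which is a line system in
$[N]^3$, with $x_j$ the line $[N]\times\{j+1\}\times\{j+1\}$. The system, and a
lift of any given solution, can be computed in polynomial time, with $N$ linear
in the size of the formula.
\end{lemma}

\begin{proof}
Index the coordinates by $\mathbb Z/3$, so that the lines $x_j$ have direction
$0$. Call a value \emph{fresh} if it is at least $2$ and has not yet been used.
List three literals for each clause, repeating one if necessary. For each
clause take a cell with fresh coordinates and threshold $1$, together with the
three lines through it, one for each literal.

Let $\ell_0$ be such a line, with direction $i$, and let its literal be $x_j$
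or $\neg x_j$. Choose $r\in\{3,\dots,8\}$ with $i+r\equiv0\pmod3$, and with $r$
even exactly when the literal is positive. Put $\ell_r=x_j$, and add lines
$\ell_1,\dots,\ell_{r-1}$, where $\ell_s$ has direction $i+s$. The lines
$\ell_s$ and $\ell_{s+1}$ are to agree in coordinate $i+s+2$. For $s=0$ and
$s=r-1$ the common value is already determined, and otherwise we take it fresh.
This specifies the new lines, and each has a fresh coordinate. Give the
crossing of $\ell_s$ and $\ell_{s+1}$ the threshold $s\bmod2$.

Lines of different directions meet exactly when they agree in the third
coordinate. The lines sharing a given value in a given coordinate form one of
the following groups:
\begin{itemize}
\item two consecutive lines of a chain;
\item two lines of a clause, with the successor of one, which is parallel to
the other;
\item a line $x_j$, possibly with its predecessors, which are mutually
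parallel.
\end{itemize}
So there are no unintended crossings.

Let $a_s$ be the value of $\ell_s$ for even $s$, and its complement for odd
$s$. The constraints on a chain say $a_0\le a_1\le\dots\le a_r$, and $a_r$ is
the value of the literal. The constraint at a clause says that its three values
$a_0$ are not all equal. Hence solutions restrict to solutions. A solution of
the formula lifts by selecting a true literal in each clause, and setting
$a_0,\dots,a_{r-1}$ to $1$ on its chain and to $0$ on the other two. Along an
edge, every clause has a literal which is true at both ends, so edges lift.

Within a fibre, the chain of a false literal is zero. On the chain of a true
literal we may raise $a_{r-1},\dots,a_1$ to $1$ in turn. The three values $a_0$
of a clause then range freely over the non-constant vectors below the vector of
its literals. These form a single vertex, a path or a hexagon. So the fibre is
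connected.
\end{proof}

The terms $t_\chi$ have polynomial size when $d=3$. Hence
Theorem~\ref{thm-gkmp}, with Lemmas~\ref{lem-lines} and~\ref{lem-wire}, shows
that equality of cut-free terms of type
\[
0\times\uN,\ 0\times\uN,\ 0\times\uN\ \vdash\ 1+1
\]
is \PS-hard. This proves Theorem~\ref{thm-B}(ii).

\subsection{Unboundedly many channels}

Cuts allow a short term to describe an exponentially large colouring, much as
ordered decision diagrams describe large structures~\cite{Vei}.

\begin{lemma}\label{lem-pipe}
Suppose that $\chi:[N]^d\to\{0,1\}$ is computed by reading the coordinates once
in order, using given transition tables with at most $q$ states at each stage.
Then a term equal to $t_\chi$ can be constructed in time polynomial in $N$, $d$
and $q$.
\end{lemma}

\begin{proof}
Let $Q_i$ be the sum of one copy of $1$ for each state after stage $i$, with
$Q_d=1+1$. Let $f_i$, of type $Q_{i-1},0\times\uN\vdash Q_i$, read a state,
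project to $\uN$, read a coordinate, output the next state, and stop. In $f_1$
omit $Q_0$ and use the initial state. The composite of the relations $|f_i|$ is
$|t_\chi|$, so the composite of the terms is $t_\chi$.
\end{proof}

\begin{proposition}
The word problem for terms without atoms is \ES-hard.
\end{proposition}

\begin{proof}
Fix a deterministic one-tape machine for an \ES-complete language. On an input
$w$, written from cell $0$, it uses fewer than $2^n$ cells, where $n\ge2$ is
polynomial in $|w|$. We may assume that its head moves at every step, and that
it accepts by halting in a fixed state at cell $0$ of a blank tape. Write
configurations as cyclic words indexed by $\mathbb Z/2^n$, with exactly one
\emph{head letter} recording a state and a symbol.

\emph{Step 1: changing one letter at a time} (compare~\cite{Wro}). A move to
the right is a rule $\rho:hb\to ch'$, where $h,h'$ are head letters. Using two
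new letters for each rule, replace it by
\[
hb\to\rho'b\to\rho'\rho''\to c\rho''\to ch'.
\]
Treat moves to the left symmetrically. Consider the configurations, together
with the words which consist of tape symbols and one occurrence of one of the
three intermediate patterns of a rule. This set is closed under the steps and
their inverses, and each of its words has at most one successor. The accepting
word has none. So the initial word is connected to the accepting word, by steps
taken in either direction, exactly when $w$ is accepted.

\emph{Step 2: Boolean variables.} Take a variable for each cell and letter, so
that an assignment gives a set $U_t$ of letters at each cell $t$. The
constraint at $t$ says that either $U_t$ is a singleton, or $U_{t-1}$ and
$U_{t+1}$ are singletons and $U_t=\{a,a'\}$ for a step $a\to a'$ allowed in
that context. The words obtained from one solution by choosing a letter in each
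$U_t$ are mutually connected. Adjacent solutions share such a word, and each
step is achieved by two flips. Thus connectivity of words is connectivity of
the corresponding solutions.

\emph{Step 3: separating the cells.} Write the constraint at $t$ as a fixed CNF
formula, and apply Example~\ref{ex-abbr} repeatedly as follows. Abbreviate each
literal $\lambda$ of cell $t$, in all the constraints, by $y^t_\lambda$. In the
constraints at $t\pm1$ abbreviate $y^t_\lambda$ again, by $y^{t\pm1}_\lambda$.
Call the clauses $\neg y^{t\pm1}_\lambda\vee y^t_\lambda$ \emph{links}. Finally
split the long clauses.

Apart from the links, we now have one 3-CNF formula $\Phi_t$ for each $t$, and
these have disjoint sets of variables. Name $y^t_\lambda$ by the letter, the
sign and the cell modulo $4$ of $\lambda$. Up to this naming $\Phi_t$ depends
only on $t\bmod4$, and each link joins variables of the same name in
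consecutive formulas.

\emph{Step 4: the line system.} Apply Lemma~\ref{lem-wire} to the four
formulas, giving variables of the same name the same line. Choose a constant
$N$ such that all fixed coordinates are less than $N-2$. Let
$g(t)\in\{2,3\}^n$ be the reflected Gray code of $t$, with the digits $0,1$
written as $2,3$. Then $g(t)$ and $g(t+1)$ differ in one place, also for
$t=2^n-1$. In $[N]^{3+n}$, place the system for $\Phi_t$ in the box
$[N]^3\times\{g(t)\}$.

Consider a link $\neg y\vee y'$ between the boxes $t$ and $t+1$, whose
variables lie on the two copies of the line $[N]\times\{j\}\times\{j\}$. Put
$b=N-1-(t\bmod2)$, and add the line $\ell$ through $(b,j,j,g(t))$ and
$(b,j,j,g(t+1))$. Give it threshold $0$ where it meets $y$, and $1$ where it
meets $y'$. This replaces the link by $\neg y\vee\neg\ell$ and $\ell\vee y'$,
which abbreviates $y'$ by $\neg\ell$.

By the choice of $b$, the line $\ell$ meets no other line of a box. Two such
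new lines could meet only inside a box, and there they differ in $b$ or in $j$.
We have therefore obtained a line system by successive extensions. Lift the
initial and accepting words to solutions $u,u'$ in a uniform way, so that the
values in box $t$, and on its links, depend only on $t\bmod4$ and the letters
at $t-1,t,t+1$. By Lemma~\ref{lem-lines}, $w$ is accepted if and only if
$t_{\chi_u}=t_{\chi_{u'}}$.

\emph{Step 5: computing the colourings.} Read the coordinates of a cell in
order. Store the first three, and the parity of the sum of all of them. If two
of the last $n$ lie outside $\{2,3\}$, the cell is uncovered. Otherwise
replacing the exceptional coordinate by $2$ and by $3$ gives codes $g(t)$ and
$g(t')$, with $t=t'$ if there is no exceptional coordinate.

The binary digits of $t$, most significant first, are the partial sums modulo
$2$ of its Gray digits. So we can compute $t\bmod4$, $\min(t,|w|+2)$, and
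whether $t=2^n-1$, with polynomially many states. We do the same for $t'$, and
also keep $t-t'$ truncated to $[-2,2]$. These data tell us whether $t$ and $t'$
are equal or consecutive, and which letters surround them. Hence they determine
the colour under $\chi_u$ and under $\chi_{u'}$. Lemma~\ref{lem-pipe} now
supplies the two terms in polynomial time.
\end{proof}

This proves Theorem~\ref{thm-B}(iii).

\section{The Word Problem on Three Channels}\label{sec-three}

The purpose of this section is to prove the lower bound in
Theorem~\ref{thm-B}(i). The clauses of Section~\ref{sec-col} needed three lines
through one cell, and a fourth channel to carry the colour. Here each channel
carries colours in its turn, and one colour controls another by constraining
the order of events. We first isolate the combinatorial problem which this
mechanism can express.

\subsection{Relay networks}

\begin{definition}
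A \textbf{relay network} is a finite directed graph without parallel arcs, in
which every vertex has an incoming arc, together with the following data. Each
vertex $p$ has a \textbf{layer} in $\mathbb Z/3$ and a \textbf{polarity}
$\eps(p)\in\{0,1\}$, and arcs go from layer $h$ to layer $h+1$. Each vertex is
\textbf{conjunctive} or \textbf{disjunctive}, and no arc joins two disjunctive
vertices. The arcs into a disjunctive vertex are divided into two non-empty
\textbf{halves}, numbered $1$ and $2$.
\end{definition}

A \textbf{state} $\sigma$ gives each arc $v$ a value $\sigma_v\in\{0,1\}$. A
vertex is \textbf{low} if all arcs into it are $0$. A conjunctive vertex is
\textbf{high} if all arcs into it are $1$, and a disjunctive vertex is high if
all arcs of some half are $1$. A \textbf{move} flips one arc $p\to q$. It is
allowed when $\eps(q)=0$ and $p$ is low, or when $\eps(q)=1$ and $p$ is high.
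Moves are reversible.

\begin{proposition}\label{prop-relay}
It is \PS-hard to decide whether two states of a relay network are connected by
moves.
\end{proposition}

\begin{proof}
Given a 3-CNF formula $\Phi$, take two banks $u_0,u_1$ of variables. Let
$\varphi(u_0,u_1)$ say that both satisfy $\Phi$ and that they differ in at most
one place. A \emph{walk} is a sequence of solutions of $\varphi$ in which each
step changes only one bank. Solutions $s,t$ of $\Phi$ are connected if and only
if there is a walk from $(s,s)$ to $(t,t)$.

Write $\varphi$ as a tree of conjunctions and binary disjunctions with literals
at the leaves. Insert unary conjunctions so that the root is one, no
disjunction is an input of another, and all leaves have the same depth,
divisible by $3$. The network has the following vertices.
\begin{itemize}
\item In layer $0$, vertices $o_0,o_1$ of polarities $0,1$.
\item In layer $1$, a vertex $z$ of polarity $0$, with arcs from $o_0$ and
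$o_1$. Also, for each variable $x$ of bank $i$, a vertex $x$ of polarity $1$
with a single arc from $o_i$. That arc holds the value of the variable.
\item In layer $2$, vertices $z_0,z_1$ of polarities $0,1$, each with a single
arc from $z$. Also, for each leaf ``$x=a$'' of the tree, a vertex of polarity
$a$ with a single arc from $x$.
\item For each gate $g$, vertices $g_0,g_1$ of polarities $0,1$, each with an
arc from every vertex of every input of $g$. If $g$ is a disjunction, then
$g_1$ is disjunctive, with one half for each input.
\end{itemize}
All other vertices are conjunctive. The vertices of the root lie in layer $2$.
From each of them, and from each of $z_0,z_1$, draw arcs to $o_0$ and $o_1$. A
\emph{rest state} is one in which all arcs are $0$, except possibly those
holding variables. We show that the rest states of two solutions of $\varphi$
are connected exactly when there is a walk between the solutions.

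\emph{From walks to moves.} Suppose that a subformula is true, and that all
arcs into its vertices and those of its subformulas are $0$. We claim that its
vertices can be made high, with every arc not entering them restored to its
value. For a literal this takes one move. For a gate $g$, first flip all arcs
into $g_0$. Then raise the vertices of all inputs, or of one true input if $g$
is a disjunction. Flip the corresponding arcs into $g_1$, and undo the raising
of the inputs.

To change bank $0$ from a rest state, flip all arcs into $o_0$, change the
variables, and flip those arcs back. To change bank $1$, raise $z_0$, then $z$,
then $z_1$, and then the vertices of the root. Flip all arcs into $o_1$ and
change the variables. As $\varphi$ holds for the new values too, the same
preparation is possible from the new rest state, and we perform it backwards.

\emph{From moves to walks.} Fix a sequence of moves starting at a rest state.
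Say that a vertex \emph{switches} in an interval of time if it is low at some
moment of the interval and high at another.

First, if the variables are constant on an interval in which all vertices of a
subformula switch, then that subformula is true. For a literal, its incoming
arc flips, which is allowed only when it is true. For a gate $g$, all arcs into
$g_0$ flip, so every vertex of every input is low at some moment. All arcs into
$g_1$, or all those of one half, flip too. So all vertices of all inputs
switch, or for a disjunction those of one input, and induction applies.

Second, if $o_0$ is high at one end of an interval $I$ and $o_1$ at the other,
then both switch in $I$. Suppose that $o_i$ is never low in $I$. Let $t_i$ be
the last moment before $I$ at which it is low, and let $J$ run from $t_i$ to
the end of $I$. The first move in $J$ flips an arc into $o_i$, and afterwards
$o_i$ is not low. So the arc $o_i\to z$ is constant in $J$, and $z$ does not
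switch in $J$. Hence one of the arcs $z\to z_j$ is constant in $J$.

Now $o_i$ switches in $J$, so $z_j\to o_i$ flips. Since $o_{1-i}$ has the other
polarity, $z_j\to o_{1-i}$ cannot flip in $J$. This arc is $1$ when $o_{1-i}$
is high, so $o_{1-i}$ is never low in $J$. Our supposition therefore holds for
$1-i$ as well, with $t_{1-i}<t_i$. By symmetry $t_i<t_{1-i}$, a contradiction.

Finally, list the moves which change variables, and consider two consecutive
ones in different banks. Between them the variables are constant, and both
$o_0$ and $o_1$ switch. So all arcs into $o_0$ and $o_1$ flip, the vertices of
the root switch, and $\varphi$ is true. The assignments at these changes of
bank, with the first and last assignments, form a walk.
\end{proof}

\subsection{Networks as protocols}

Fix a relay network, and a morphism $m$ of $\A$ with three channels, which we
index by $\mathbb Z/3$. On each channel $\at$ denotes the atom of $m$ there,
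and trees are read on the side of the turnstile where that channel lies. Put
\begin{gather*}
W=\out(\top,\at),\qquad L=\out(\top,\inp(\at,\at)),\qquad B=\out(\top,\top),\\
H=\inp(W,L),\qquad R_1=R_2=\out(\inp(W,\at),\inp(\at,B)),\\
X_p=\begin{cases}\out(H,B)&\text{if $p$ is conjunctive,}\\
\out(H,\inp(R_1,R_2))&\text{if $p$ is disjunctive.}\end{cases}
\end{gather*}
The leaves of $B$ are numbered $0$ and $1$. The protocol on channel $h$ is
\[
Y=\out(\top,\inp(W,G_0,G_1)),\qquad
G_\eps=\out(\at,\inp(\at_\eps,X_p,X_{p'},\dots)),
\]
where $p,p',\dots$ are the vertices of layer $h$ and polarity $\eps$, and
$\at_\eps$ names that occurrence of the atom. To \textbf{open} $W$, $L$,
$G_\eps$ or $Y$ is to output its second child. Each of $W,L,B,X_p,Y$ has a
point. Positions will be written in the channel order $(h-1,h,h+1)$, for a
suitable $h$.

A \textbf{route} is a path in the tree of one channel. A term \textbf{follows}
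a route if it begins with the constructors along that path. Its \textbf{side
branches} are the subterms at inputs which leave the path, and its
\textbf{residue} is the subterm at the end.

A pair $(p,\eps)$ is \textbf{split} if $p$ is disjunctive and $\eps=1$, and
\textbf{plain} otherwise. Its \textbf{descent} is the following play from
$X_p$. In the plain case, output $H$ and read, arriving at $W$ or $L$. In the
split case, output $\inp(R_1,R_2)$, read $R_k$, output its first child and
read, arriving at $W$ or $\at$.

An arc $v:p\to q$ is split or plain according as $(p,\eps(q))$ is. Its
\textbf{rows} $1$ and $2$ are nodes of $X_p$: they are $R_1,R_2$ if $v$ is
split, and the two atoms of $L$ if $v$ is plain. Its \textbf{port} is a copy of
$B$ in $X_q$: the only one if $q$ is conjunctive, and the one in $R_k$ if $v$
lies in half $k$.

For $a_1,a_2\in\{0,1\}$ define a term $c_v(a_1,a_2)$, which uses only $X_p$ and
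$X_q$.
\begin{itemize}
\item If $v$ is split, output $\inp(R_1,R_2)$ at $X_p$ and read the row $k$.
Then use the point of $X_q$ which outputs the port and its leaf $a_k$. (Here
$q$ is conjunctive.)
\item If $v$ is plain, output $H$ at $X_p$ and read. At $W$ use its point. At
$L$ follow the route from $X_q$ to the port, with the point of $L$ as every
side branch. Then open $L$, read the row $k$, output the leaf $a_k$ of the
port, and stop.
\end{itemize}

\begin{lemma}\label{lem-const}
$c_v(a,a)=*$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem-point}. If $v$ is split, the term equals a point of
$X_q$. If $v$ is plain, the residue at $L$ and the port equals a point of $B$,
hence the point of $L$. The whole branch at $L$ then equals that point, and the
term equals a point of $X_p$.
\end{proof}

We now associate a cut-free term $F(\sigma)$ with each state $\sigma$. It opens
$Y$ on all three channels and reads the three inputs. It continues as follows,
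where $*$ stands for any point.
\begin{enumerate}[(1)]
\item If at least two of the inputs are $W$, use $*$.
\item If exactly one is, the position is $(W,G_\eta,G_\eps)$. Open $G_\eta$ and
read. On receiving $X_p$, make the descent for $(p,\eps)$. If this arrives at
$W$, open both copies of $W$, output the first child of $G_\eps$, and finish
with $m$. In all other branches use the point of $W$ on channel $h-1$.
\item If none is, open the three nodes $G$ and read. Then:
\begin{enumerate}[(a)]
\item at three atoms, use $m$;
\item at $(\at_\delta,X_p,\at_\eps)$, make the descent for $(p,\eps)$, and
finish with the point of $W$, the point of $L$, or $m$, as appropriate;
\item at $(\at_\delta,X_p,X_q)$, use $c_v(\sigma_v,\delta)$ if there is an arc
$v:p\to q$, and $*$ otherwise;
\item at $(X_s,X_p,X_q)$, use $*$.
\end{enumerate}
\end{enumerate}
This term can be computed in polynomial time. The atomic outcomes arising in
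(2) will be called \textbf{witnesses}. Their role is to force the descent for
$(p,\eps)$ to precede the opening of $G_\eps$, as long as channel $h-1$ has not
been opened.

\subsection{From moves to conversions}

\begin{proposition}\label{prop-complete}
If $\sigma$ and $\sigma'$ differ by a move, then $F(\sigma)=F(\sigma')$.
\end{proposition}

\begin{proof}
Let the move flip $v:p\to q$, with $p$ in layer $h$, and put $\eps=\eps(q)$.
Call a subterm \emph{fixed} if it does not depend on $\sigma_v$. We rewrite
$F(\sigma)$ into a fixed term.

If $v$ is split, choose a half $k$ of the arcs into $p$ on which $\sigma$ is
$1$. If $v$ is plain, put $k=1$. We have
\[
c_v(\sigma_v,\delta)=c_v(1-\delta,1-\sigma_v),
\]
since the arguments agree when $\delta\ne\sigma_v$, and otherwise both sides
are $*$. Use the left form if $k=1$ and the right form if $k=2$. The $k$th
argument is then a value $a$ independent of $\delta$, and the other argument is
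fixed.

Two observations will be used throughout. A point may be taken to follow any
route on another channel, with itself as side branches and residue. And if all
the subterms reached through some constructors on other channels follow a
route, then the permuting conversions bring that route to the front.

Bring to the front the route from $Y$ to $G_{\eps(p)}$ on channel $h$, then the
route from $Y$ to $G_\eps$ on channel $h+1$, and then the route from
$G_{\eps(p)}$ to $X_p$. All side branches are fixed. The residue is at
$(Y,X_p,G_\eps)$.

Let $\pi$ be the route from $X_p$ along the descent for $(p,\eps)$, ending at
$L$ if $v$ is plain, and at the atom reached in $R_k$ if $v$ is split. Every
subterm of the residue which starts at $X_p$ can be taken to follow $\pi$:
\begin{itemize}
\item Those from (2) and (3b) do so by definition.
\item A disconnect is written as a point on channel $h-1$ in (3d). In (3c) it
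is written as a point on whichever of the channels $h\pm1$ is not at an atom.
\item An arc from $p$ to a vertex of polarity $\eps$ is of the same kind as
$v$. If it is plain, its term follows $\pi$ by definition. If it is split, its
term follows $\pi$ as far as $R_k$, and there it is a point on channel $h+1$.
\item An arc $w:s\to p$ contributes $c_w(\sigma_w,\eps)$ at
$(X_s,X_p,\at_\eps)$. If $\sigma_w=\eps$ this is $*$, hence a point of $X_s$.
Otherwise, since the move is allowed, $v$ is split and $w$ is not in half $k$.
Then $s$ is conjunctive and $w$ is plain. The branch of $c_w$ at $W$ is a point
on channel $h-1$. Its branch at $L$ follows $\pi$ as far as $R_k$, and there it
is the point of $L$, again on channel $h-1$.
\end{itemize}
Bring $\pi$ to the front. Its side branches are fixed. The only doubt concerns
$c_v$ at the node $W$ of $R_k$, when $v$ is split; but there $c_v$ is a point
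of $X_q$ and $W$ has a point, so it is $*$.

The residue from (2) is a point on channel $h-1$, and all the subterms from (3)
open $G_\eps$. So we may next bring to the front the route from $G_\eps$ to
$X_q$, with fixed side branches. What remains is a tree of constructors on
channel $h-1$. It has points on that channel at $W$ and at each $X_s$, and the
residues of $c_v$ at $\at_0$ and $\at_1$. If $v$ is plain, also bring to the
front the route from $X_q$ to the port, and then the route from $L$ to row $1$.
Again the side branches are fixed.

In either case the subterms at $\at_0$ and $\at_1$ are now the same point on
channel $h+1$, the one ending at leaf $a$ of the port. By
Lemma~\ref{lem-point}(ii), the points at $W$ and at the $X_s$ equal it too. By
Lemma~\ref{lem-point}(i), so does the whole remaining subterm. Channel $h-1$ is
still at $Y$, which has a point. The subterm is therefore $*$, which is fixed.
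\end{proof}

\subsection{From revisions to moves}

For the converse we must read a state from any process equivalent to
$|F(\sigma)|$. Let $v:p\to q$ be an arc, with $p$ in layer $h$. Choose four
environments $e(k,\delta)$, for $k\in\{1,2\}$ and $\delta\in\{0,1\}$, as
follows.
\begin{itemize}
\item On channel $h+1$ all four agree, and admit the port of $v$.
\item On channel $h$, $e(k,\delta)$ admits row $k$ of $v$, and chooses the atom
at each input node inside a row. The four differ on this channel only at the
parent of the rows.
\item On channel $h-1$, $e(k,\delta)$ admits $\at_\delta$. The four differ on
this channel only at its first input node.
\end{itemize}
For a process $S$, let $M_v(S)$ be the $2\times2$ matrix whose $(k,\delta)$
entry is $1$ if $S(e(k,\delta))$ contains leaf $1$ of the port, and is $0$
otherwise. If its entries have odd sum, exactly one column is constant, and we
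call the index of that column the \textbf{value} of $v$ in $S$. From (3c),
\[
M_v(|F(\sigma)|)=\begin{pmatrix}\sigma_v&\sigma_v\\0&1\end{pmatrix},
\]
so the value of $v$ in $|F(\sigma)|$ is $\sigma_v$. Call a process
\textbf{readable} if it contains all the witnesses and every arc has a value in
it.

The next lemma uses CP-2 to exclude a triple of outcomes, in the manner of
Berry's example of a stable function which is not sequential~\cite{Ber}.

\begin{lemma}\label{lem-guard}
Let $S$ be readable, and let $v:p\to q$ be as above. Suppose that some $o\in S$
has the first child of $Y$ on channel $h-1$, a leaf in row $k$ of $v$ on
channel $h$, and a leaf of the port of $v$ on channel $h+1$. Then the values in
$S$ allow the move which flips $v$.
\end{lemma}

\begin{proof}
Put $\eps=\eps(q)$. Let $w$ be any arc into $p$ if $v$ is plain, and any arc in
half $k$ if $v$ is split. It suffices to show that $w$ has value $\eps$.

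Suppose not. Then column $\eps$ of $M_w(S)$ contains a $1$. So some $b\in S$
has a leaf of the port of $w$ on channel $h$, and is admitted by an environment
which chooses $G_\eps$ on channel $h+1$. Let $\omega$ be the witness for
$(p,\eps)$, taking the one through $R_k$ if $v$ is split. We compute the meet
of $\{o,b,\omega\}$ on each channel.

On channel $h-1$, the outcomes $o$ and $\omega$ take different children of $Y$,
so the meet is $Y$. On channel $h+1$ they take different children of $G_\eps$,
while $b$ either passes through $G_\eps$ or takes the first child of $Y$. So
the meet is $G_\eps$ or $Y$. On channel $h$, if $v$ is plain, all three pass
through $X_p$, where $b$ and $\omega$ part. If $v$ is split, all three pass
through $R_k$, where $b$ and $\omega$ part.

All three meets are output nodes, contrary to CP-2.
\end{proof}

\begin{proposition}\label{prop-sound}
If $S$ is readable and $S'$ differs from it by a revision, then $S'$ is
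readable, and the values in $S$ and in $S'$ are connected by moves.
\end{proposition}

\begin{proof}
Let the revision be at $y$. The witnesses persist by Lemma~\ref{lem-rev}(i).
Fix an arc $v$, with notation as above. By Lemma~\ref{lem-rev}(ii), only the
entries of $M_v$ whose environments admit $y$ can change, and we may assume
that there are some. There are three cases.

If $y_{h+1}$ is a leaf, it determines these entries, and $M_v$ is unchanged.

Suppose otherwise, and that $y_h$ is a closed leaf. Inside the rows our
environments admit no closed leaf, so $y_h$ is outside the rows and all four
admit it. The entries in question thus form whole columns. By
Lemma~\ref{lem-rev}(iii) those columns are constant for both $S$ and $S'$. The
sum stays odd and the value of $v$ is unchanged.

In the remaining case $y_{h-1}$ is the only closed leaf of $y$. It must be the
first child of $Y$, which all four environments admit. The entries in question
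form whole rows of the matrix, which are constant for both $S$ and $S'$. As the
sum is odd there is just one such row, say the $k$th, and the sum stays odd.
Moreover $y_h$ lies in row $k$ of $v$, since the environments for the other row
do not admit it. If $M_v$ changes, then its $k$th row consists of $1$s for one
of $S,S'$. In that process, the outcome for $e(k,0)$ has the form required in
Lemma~\ref{lem-guard}.

Hence $S'$ is readable. Every arc whose value changes falls under the third
case, so all such arcs start in one layer, which is determined by the closed
leaf of $y$. By Lemma~\ref{lem-guard}, each may be flipped according to the
values in $S$ or according to those in $S'$. Whether it may be flipped depends
only on arcs entering that layer, and these have not changed. So the arcs can
be flipped one after another.
\end{proof}

By Theorem~\ref{thm-A} and Propositions~\ref{prop-complete}
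and~\ref{prop-sound}, $F(\sigma)=F(\sigma')$ if and only if $\sigma$ and
$\sigma'$ are connected by moves. With Propositions~\ref{prop-relay}
and~\ref{prop-upper}, this proves Theorem~\ref{thm-B}(i).

\section{Conclusion and Further Directions}

We have described the morphisms of $\SP$ as complete processes modulo revision.
Where no units occur there are no revisions, and a morphism is simply a set of
outcomes. Where they do occur, sequences of revisions can simulate
space-bounded computation. For a general base polycategory this begins at
exactly three channels, unless $\textsf{P}=\PS$, and the full word problem is
\ES-complete.

\paragraph{Further directions}
Two restricted problems are not settled here. The first is the word problem on
three channels when $\A$ has no morphism with three channels. Our reduction
needs $m$ at positions where no channel has a point, and we do not know whether
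this can be avoided. The second is equality of \emph{cut-free} terms with
unboundedly many channels. By our results it is \PS-hard and lies in \ES, but
the exponential lower bound uses the cuts of Lemma~\ref{lem-pipe}.

\end{document}
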